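\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\core}{\operatorname{core}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bG}{\mathbf{\Gamma}}
\newcommand{\tT}{\widetilde{T}}

\begin{document}
\title{Partitions, Polyhedra and Dixmier Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the isomorphism type of the automorphism group $G_n$ of every domain Morita equivalent to the first Weyl algebra. Berest, Eshmatov and Eshmatov expressed $G_n$ through a graph of orbits in the Calogero-Moser space $\CC_n$, which they described for $n\le 3$. We give a presentation for all $n\ge3$ that involves only partitions, their hooks and cores, and symmetric configurations on the sphere. We then compute the integral homology of $G_n$, answering a question of the same authors. In particular, the groups $G_n$, $n\ge1$, have pairwise non-isomorphic abelianizations.
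\end{abstract}
\maketitle

Write $G$ for the automorphism group of the Weyl algebra $A_1=\C\langle x,y\rangle/(xy-yx-1)$. Theorems of Dixmier \cite{D} and Makar-Limanov \cite{ML} identify $G$ with the group of invertible substitutions in two free variables that preserve $xy-yx$, and show that
\begin{equation}\label{amal}
G=A*_UB .
\end{equation}
Here $A=\C^2\rtimes\SL_2(\C)$ is the affine subgroup, $B$ consists of the substitutions $(x,y)\mapsto(ax+q(y),\,a^{-1}y+e)$ with $q\in\C[y]$, and $U=A\cap B$.

Stafford \cite{St} asked for a similar description in the case of the other domains Morita equivalent to $A_1$. Up to isomorphism, these domains form a sequence $D_0=A_1,D_1,D_2,\dots$. The \emph{Dixmier group} $G_n=\operatorname{Aut}D_n$ is the stabilizer of a point for the transitive action of $G$, by substitution, on the Calogero-Moser space
\[
\CC_n=\{(X,Y)\in\operatorname{Mat}_n(\C)^2:\ \operatorname{rk}([X,Y]+I)=1\}/\mathrm{PGL}_n(\C)
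\]
(see \cite{W,BW} and \cite[Theorem~1]{BEE1}). The main theorem of Berest, Eshmatov and Eshmatov \cite[Theorem~2]{BEE1} says that $G_n$ is the fundamental group of a graph of groups $\bG_n$. Its vertices are the $A$-orbits and the $B$-orbits in $\CC_n$. Each $U$-orbit $Up$ is an edge joining $Ap$ to $Bp$. The groups attached to these are the stabilizers $A_p$, $B_p$ and $U_p$.

This leaves the orbits, their stabilizers and their incidences to be found. In \cite{BEE1} that is done for $n\le3$, and $\bG_n$ is stated to have infinitely many cycles for $n\ge3$. The sequel \cite{BEE2} classifies the Borel subgroups of $G_n$ in terms of $B$-orbits. It shows that the non-abelian ones correspond to the partitions of $n$, and deduces that the $G_n$ are pairwise non-isomorphic. As far as we know, the isomorphism type of $G_n$ has not been determined for any $n\ge4$. The problem of computing $H_*(G_n,\Z)$, which is Question~3 of \cite{BEE1}, has also remained open. We solve both problems here.

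\medskip

To state the results we need some notation. Put
\[
h_a:(x,y)\mapsto(ax,a^{-1}y),\qquad \Psi_q:(x,y)\mapsto(x+q(y),y),\qquad J:(x,y)\mapsto(y,-x).
\]
Let $T=\{h_a\}\cong\C^*$, let $\mu_m\subset T$ be the subgroup of order $m$, and set $\tT=\langle T,J\rangle$ and $U_0=U\cap\SL_2$. We identify $N=\{\Psi_q\}$ with $\C[y]$, so that conjugation by $h_a$ multiplies $y^{j-1}$ by $a^j$. The cardinality of the continuum is denoted by $\cc$.

For a partition $\lambda$, let $\lambda^t$ be its transpose, $\core_m\lambda$ its $m$-core, and $\chi_\lambda(t)=\sum_{(i,j)\in\lambda}t^{j-i}$ its content polynomial. The $2$-cores are the staircases $\delta_k=(k,k-1,\dots,1)$, $k\ge0$. Every partition has the form $\langle\alpha|k|\beta\rangle$ for a unique $k\ge 0$ and unique partitions $\alpha,\beta$, where
\begin{equation}\label{quot}
\chi_{\langle\alpha|k|\beta\rangle}(t)=\chi_{\delta_k}(t)+t^k(1+t)\,\chi_\alpha(t^2)+t^{-k}(1+t^{-1})\,\chi_\beta(t^{-2}),
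\end{equation}
and all triples occur. This is the decomposition into the $2$-core $\delta_k$ and the $2$-quotient $(\alpha,\beta^t)$, read off from an abacus with two runners \cite[\S2.7]{JK}. It satisfies
\begin{equation}\label{quot2}
\langle\alpha|k|\beta\rangle^t=\langle\beta|k|\alpha\rangle,\qquad
\core_{2a}\langle\alpha|k|\beta\rangle=\langle\core_a\alpha\,|k|\core_a\beta\rangle .
\end{equation}

Fix $n\ge3$. A \emph{type} is a pair $(m,\nu)$, where $m\ge1$ and $\nu$ is an $m$-core such that $n=|\nu|+mw$ for an integer $w\ge0$, called the \emph{weight}. We call the type \emph{mobile} if at least three partitions of $n$ have $m$-core $\nu$. These partitions correspond to the $m$-tuples of partitions of total size $w$, so
\[
(m,\nu)\ \text{is mobile}\iff w\ge1\ \text{ and }\ (m,w)\ne(2,1).
\]
There are finitely many mobile types. A \emph{label} of type $(m,\nu)$ is a symbol $[\zeta,\nu]$, where $\zeta$ is a root of unity of order $m$, subject to the identification $[\zeta,\nu]=[\zeta^{-1},\nu^t]$. We abbreviate $[\zeta,\core_m\lambda]$ to $[\zeta,\lambda]$.

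We will build $G_n$ from three kinds of groups, called \emph{blocks}. Each element of finite order in a block carries a label, which depends only on its conjugacy class.

\smallskip
(I) For each unordered pair $\{\lambda,\lambda^t\}$ of partitions of $n$ we take one block $P_\lambda$. Let $N_\lambda\subset N$ be spanned by the monomials $y^{j-1}$ such that $j$ is not a hook length of $\lambda$. Put $B_\lambda=N_\lambda\rtimes T$ and
\[
P_\lambda=\begin{cases}
B_\lambda*_T JB_\lambda J^{-1}&\text{if }\lambda\ne\lambda^t,\\
B_\lambda*_T\tT&\text{if $\lambda=\lambda^t$ is not a staircase},\\
B_\lambda*_{U_0}\SL_2(\C)&\text{if $\lambda$ is a staircase}.
\end{cases}
\]
The label of $h_\zeta$ is $[\zeta,\lambda]$. In the second case the label of $J$ is $[\sqrt{-1},\core_2\lambda]$.

\smallskip
(II) For each type $(m,\nu)$ of weight $w\ge1$ let $L_{m,\nu}=N\rtimes\mu_m$, with $h_\zeta$ labelled by $[\zeta,\nu]$. We take one copy of $L_{m,\nu}$ if $w=1$, and $\cc$ copies if $w\ge2$.

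\smallskip
(III) A \emph{constellation} $c$ consists of an integer $k\ge0$ and a partition $\alpha_z$ for each point $z$ of the sphere $\PP^1$, almost all of them empty. Its size is $|c|=|\delta_k|+2\sum_z|\alpha_z|$. The group $\SU(2)$ rotates constellations, and we write $K_c$ for the stabilizer of $c$. We take one block $K_c$ for each rotation class of constellations of size $n$ for which $K_c$ is finite and non-abelian. If $g\in K_c$ acts on the line $z\subset\C^2$ by $\zeta$, its label is $[\zeta,\langle\alpha_z|k|\alpha_{z^\perp}\rangle]$, where $z^\perp$ is the antipode of $z$.

\smallskip
Here is the main result.

\begin{theorem}\label{T1}
For every $n\ge3$, the group $G_n$ is isomorphic to the group obtained from the free product of all the blocks as follows.
\begin{enumerate}
\item For each ordered pair $(g,g')$ of elements of blocks having the same mobile label, adjoin $\cc$ generators $t$, each subject to the relation $tgt^{-1}=g'$.
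\item If $n=|\delta_k|+2$, identify $h_{-1}\in L_{2,\delta_k}$ with $h_{-1}\in P_\lambda$, where $\lambda=\langle(1)|k|\varnothing\rangle$.
\end{enumerate}
\end{theorem}

The identity element has a mobile label, so (1) includes $\cc$ free generators. We will also see that the blocks are determined by the abstract group $G_n$ (Corollary~\ref{C2}).

Let $r(n)$ be the number of pairs $\{\lambda,\lambda^t\}$ of partitions of $n$ with $\lambda\ne\lambda^t$. Let $r'(n)$ be the number of self-conjugate partitions of $n$ that are not staircases. We write $E^{(\cc)}$ for a direct sum of $\cc$ copies of $E$. Homology is that of discrete groups, with integer coefficients.

\begin{theorem}\label{T2}
For $n\ge3$ and $i\ge1$ we have $H_i(G_n)\cong\Sigma_i\oplus\Q^{(\cc)}\oplus E_i$. Here $\Sigma_i=H_i(\SL_2(\C))$ if $n$ is a triangular number, $\Sigma_i=0$ otherwise, and
\[
E_i=\begin{cases}
(\Q/\Z)^{r(n)}\oplus\Z^{(\cc)}&\text{if } i=1,\\
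(\Q/\Z)^{r(n)}&\text{if } i\equiv1\bmod 4,\ i>1,\\
(\Q/\Z)^{r(n)+r'(n)}&\text{if } i\equiv3\bmod 4,\ n\in\{3,4,5,6,7,10\},\\
(\Q/\Z)^{r(n)+r'(n)}\oplus(\Z/2)^{(\cc)}&\text{if } i\equiv3\bmod 4,\ n\ge8,\ n\ne10,\\
(\Z/3)^{(\cc)}&\text{if $i$ is even},\ n=3,\\
\bigoplus_{m=2}^n(\Z/m)^{(\cc)}&\text{if $i$ is even},\ n\ge4 .
\end{cases}
\]
\end{theorem}

It is suggested in \cite{BEE1} that homology should tell the groups $G_n$, $n\ge2$, apart from each other and from $\SL_2(\C)$. This already happens in degree one, which also sharpens the non-isomorphism theorem of \cite{BEE2}.

\begin{corollary}\label{C1}
For $n\ge3$ we have $G_n^{\rm ab}\cong(\C^*)^{r(n)}\oplus\Z^{(\cc)}$. The groups $G_n^{\rm ab}$, $n\ge1$, are pairwise non-isomorphic.
\end{corollary}

The range $n\ge1$ cannot be enlarged, since $G_0$ and $G_1$ are both perfect.

The proof of Theorem~\ref{T1} avoids computing most of the incidences of $\bG_n$. We show that labels classify the elements of finite order up to conjugacy, and we find the vertex groups. We then construct so many cycles in $\bG_n$ that adding further edges does not change its fundamental group. Once all possible edges with mobile labels have been added, the positions of the original ones no longer matter.

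\medskip

We start with the facts about $\CC_n$ that we will quote. A point $p$ is represented by a quadruple $(X,Y,v,u)$ with $[X,Y]+I=vu$, where $v$ is a column and $u$ is a row. The group $\mathrm{GL}_n$ acts freely on such quadruples \cite{W}. Hence for $g\in G_p$ there is a unique matrix $\rho_p(g)$ fixing $v$ and $u$ with $g(X,Y)=\rho_p(g)^{-1}(X,Y)\rho_p(g)$. This defines an $n$-dimensional representation $\rho_p$ of $G_p$, compatible with conjugation in $G$. We put $\pi(p)=\det(y-Y)$ and $\Pi(p)=(\pi(p),\pi(Jp))$, so that $\Pi$ records the spectra of $Y$ and $-X$.

\smallskip
(F1) The $T$-fixed points $p_\lambda$ are indexed by the partitions of $n$, in such a way that $\rho_{p_\lambda}|_T$ has character $\chi_\lambda$. In particular $Jp_\lambda=p_{\lambda^t}$. At $p_\lambda$ both matrices are nilpotent, and $\det(X+\sum_{j\ge1}u_jY^{j-1})$ is a nonzero multiple of the Schur function of $\lambda$, written in the power sums $u_j$. See \cite[\S6]{W}, and also \cite{Pr,FV}. (Depending on conventions, the Schur function is that of $\lambda^t$. This will make no difference.)

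\smallskip
(F2) The morphism $\Pi$ is finite \cite{EG}. For each $(X,Y)\in\CC_n$ there is a polynomial $q$ such that $X+q(Y)$ has distinct eigenvalues (Shiota's lemma, see \cite[\S5]{W} and \cite{BW}).

\smallskip
(F3) Let $K\subset\SL_2$ be finite, and let $V$ be an $n$-dimensional representation of $K$ with character $\chi$. Define the integer
\begin{equation}\label{wt}
w(K,V)=\frac1{2|K|}\sum_{g\in K}\Big(\chi(g)+\overline{\chi(g)}-(2-\tr g)\,|\chi(g)|^2\Big).
\end{equation}
The set $\CC_n(K,V)$ of $K$-fixed points $p$ with $\rho_p|_K\cong V$ is a quiver variety of the McKay quiver. It is nonempty if and only if $w(K,V)\ge0$. In that case it is closed in $\CC_n$, smooth and irreducible of dimension $2w(K,V)$. See \cite[Theorems~1 and~2]{Pa} and \cite{CB}.

\smallskip
Consider the case $K=\mu_m$. The characters $\chi_\nu$ of the $m$-cores form a system of representatives for the virtual characters of $\mu_m$ modulo the regular one, and $\chi_\lambda$ lies in the class of $\core_m\lambda$ (see \cite[\S2.7]{JK}, \cite{GKS}). Thus every representation $V$ of $\mu_m$ has a \emph{core} $\nu$, and
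\begin{equation}\label{wtc}
m\cdot w(\mu_m,V)=n-|\nu| .
\end{equation}
Indeed, adding the regular character raises \eqref{wt} by one. For $\chi=\chi_\nu$ the summand of \eqref{wt} at $h_t$ is the usual hook sum $\sum(t^{\ell}+t^{-\ell})$, taken over the hook lengths $\ell$ of $\nu$, and none of these is divisible by $m$. So the components $\CC_n(m,\nu)$ of the fixed locus of $\mu_m$ are indexed by the types. The component $\CC_n(m,\nu)$ has dimension $2w$ and contains all $p_\lambda$ with $\core_m\lambda=\nu$. The element $J$ carries it to $\CC_n(m,\nu^t)$.

Given a type $(m,\nu)$, we write $M=\CC_n(m,\nu)$. We let $\A$ be the affine space of polynomials $y^{|\nu|}f(y^m)$ with $f$ monic of degree $w$. Such a polynomial is \emph{regular} if the roots of $f$ are distinct and nonzero. The subgroup $N^{(m)}=y^{m-1}\C[y^m]$ of $N$ commutes with $\mu_m$, and so preserves $M$.

\begin{lemma}\label{L1}
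$(a)$ The map $\Pi$ restricts to a finite surjection $M\to\A\times\A$.

$(b)$ The fibre of $\pi:M\to\A$ over a regular polynomial is a single $N^{(m)}$-orbit.
\end{lemma}

\begin{proof}
We use Wilson's decomposition of a point according to the spectrum of $Y$ \cite{W}. Split $\C^n=\bigoplus_bV_b$ into generalized eigenspaces of $Y$. The diagonal parts $(X_{bb},Y_b,v_b,u_b)$ define points $p_b\in\CC_{\dim V_b}$. These points determine $p$, because for $b\ne b'$ the equation $X_{bb'}Y_{b'}-Y_bX_{bb'}=v_bu_{b'}$ has a unique solution $X_{bb'}$.

If $p\in M$, then $\mu_m$ permutes the spaces $V_b$, $b\ne0$, freely. Hence $p_0$ is a $\mu_m$-fixed point with core $\nu$, and $\dim V_0\in|\nu|+m\Z_{\ge0}$ by (F3) and \eqref{wtc}. So $\pi(p)\in\A$, and likewise $\pi(Jp)\in\A$. Since $\dim M=2w$, part $(a)$ follows from (F2).

If $\pi(p)$ is regular, then $p_0$ lies in a component of weight zero, so $p_0=p_\nu$. For $b\ne0$ we have $p_b=(x_b,b)\in\C^2$, with $x_{\zeta b}=\zeta^{-1}x_b$ for $\zeta\in\mu_m$. An element $q\in N^{(m)}$ divisible by $y^n$ fixes $p_0$ and adds $q(b)$ to $x_b$. Part $(b)$ follows by interpolation.
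\end{proof}

The next statement is the transitivity theorem of Chen, Eshmatov, Eshmatov and Tikaradze \cite{CEET} for cyclic quiver varieties. We include a short proof of the case we need.

\begin{lemma}\label{L2}
The group generated by $T$, $N^{(m)}$ and $JN^{(m)}J^{-1}$ is transitive on $M$.
\end{lemma}

\begin{proof}
The case $m=1$ is the theorem of \cite{BW}, so let $m\ge2$. By Lemma~\ref{L1}, a point with $\pi(p)$ regular can be moved by $N^{(m)}$ so that $\pi(Jp)$ becomes a prescribed regular polynomial. By Lemma~\ref{L1}$(b)$ for $(m,\nu^t)$, all such points therefore lie in one orbit $\Omega$, which is open.

Suppose that $Z$ is an irreducible component of $M\setminus\Omega$. It is invariant. Let $Z_1$ and $Z_2$ be the closures of $\pi(Z)$ and $\pi(JZ)$. At a general point of $Z$, the differentials of the functions $\tr Y^{mj}$ span a space of dimension at least $\dim Z_1$. The Hamiltonian flows of these functions on $\CC_n$ belong to $N^{(m)}$, so they preserve $Z$ and $\pi$. Thus the general fibre of $\pi|_Z$ has dimension at least $\dim Z_1$, and $\dim Z\ge2\dim Z_1$. In the same way $\dim Z\ge2\dim Z_2$. As $\Pi$ is finite, we get $\Pi(Z)=Z_1\times Z_2$. Both factors are closed and stable under scaling of the roots, so both contain $y^n$. The fibre $\Pi^{-1}(y^n,y^n)$ is finite and $T$-stable. Hence $Z$ contains some $p_\lambda$.

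The coefficient of $u_1^{|\nu|}u_m^w$ in the Schur function of $\lambda$ is nonzero. This follows from the Murnaghan-Nakayama rule, since all ways of removing $w$ rim $m$-hooks from $\lambda$ have the same sign \cite[\S2.7]{JK}. By (F1), the second matrix of $(X,Y)=J\Psi_{y^{m-1}}p_\lambda$ has $mw$ nonzero eigenvalues, counted with multiplicity. By (F2) and interpolation, there is $q\in N^{(m)}$ such that each $X_{bb}+q(Y_b)$, $b\ne0$, has distinct eigenvalues $\xi$. Choose $q'\in N^{(m)}$ such that $q'(Y)$ is $b^{-1}$ on $V_b$ for $b\neq0$, and zero on $V_0$. As $t\to\infty$, the matrix $X+q(Y)+tq'(Y)$ has $mw$ eigenvalues of the form $t/b+\xi+o(1)$. For large $t$ they are distinct and nonzero. So $p_\lambda\in\Omega$, a contradiction.
\end{proof}

We can now attach labels to the elements of finite order in any stabilizer $G_p$. We will use the following remark, which is proved by averaging:
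\begin{itemize}
\item[$(*)$] if a subspace $N'\subseteq N$ is normalized by $h_\zeta$, then every element of finite order in $N'h_\zeta$ is conjugate to $h_\zeta$ under $N'$.
\end{itemize}
Let $g\in G_p$ have order $m$. By \eqref{amal} it is conjugate into $A$ or $B$, and hence to some $h_\zeta$. The pair $\zeta^{\pm1}$ is determined by the action of $g$ on $\CC_1=\C^2$. Let $\nu$ be the core of the representation $\zeta\mapsto\rho_p(g)$ of $\mu_m$. We define the label of $g$ to be $[\zeta,\nu]$. It does not change when $(p,g)$ is replaced by $(\sigma p,\sigma g\sigma^{-1})$, $\sigma\in G$.

\begin{proposition}\label{P1}
Two elements of finite order in $G_n$ are conjugate if and only if they have the same label.
\end{proposition}

\begin{proof}
Let $g,g'\in G_p$ have label $[\zeta,\nu]$. Choose $\sigma,\sigma'\in G$ with $\sigma g\sigma^{-1}=\sigma'g'\sigma'^{-1}=h_\zeta$ and $\sigma p,\sigma'p\in M$. By Lemma~\ref{L2}, we have $\tau\sigma p=\sigma'p$ for some $\tau$ commuting with $h_\zeta$. Then $\sigma'^{-1}\tau\sigma\in G_p$ conjugates $g$ to $g'$. The converse is clear.
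\end{proof}

\medskip

Our next task is to find the vertex groups of $\bG_n$. We begin with the $B$-orbits. The groups $B_\lambda$ below are the non-abelian Borel subgroups of \cite{BEE2}, where the first part of the lemma is essentially contained.

\begin{lemma}\label{L3}
The points $p_\lambda$ lie in distinct $B$-orbits, and $B_{p_\lambda}=B_\lambda$. The remaining $B$-orbits are in bijection with the blocks of kind {\rm(II)}, so that each stabilizer is isomorphic, with its labels, to the corresponding block.
\end{lemma}

\begin{proof}
In a given orbit choose $p$ with $\tr Y=0$. Let $f=\pi(p)$, and let $T'\subseteq T$ be the stabilizer of the multiset of roots of $f$. Then $B_p\subseteq N\rtimes T'$, and this group acts on $\pi^{-1}(f)$ through the algebraic group $(\C[y]/(f))\rtimes T'$. A closed subgroup of the latter is the semidirect product of a linear subspace and a subgroup conjugate into $T'$. So after moving $p$ by $N$ we have $B_p=N_p\rtimes T_p$, where $N_p$ is a subspace of finite codimension in $N$. The group $T_p$ is the image of $B_p$ under $B\to T$, so it depends only on the orbit. By $(*)$, so does the character of $\rho_p$ on the elements of finite order in $T_p$.

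In particular, the orbits with $T_p=T$ are those of the points $p_\lambda$, and they are distinct. The space $N_{p_\lambda}$ is $T$-stable, hence spanned by monomials. If $j$ is not a hook length, then $\lambda$ is a $j$-core and $\CC_n(j,\lambda)=\{p_\lambda\}$. So $y^{j-1}\in N^{(j)}$ fixes $p_\lambda$. If $j$ is a hook length, the Schur function of $\lambda$ depends on $u_j$ by the Murnaghan-Nakayama rule, so $y^{j-1}\notin N_{p_\lambda}$ by (F1). Thus $N_{p_\lambda}=N_\lambda$.

Every other orbit has $T_p=\mu_m$ and $p\in M=\CC_n(m,\nu)$ for a unique type. Each character of $\mu_m$ occurs in $N_p$ with countably infinite multiplicity, so $B_p\cong L_{m,\nu}$. It remains to count the orbits of each type. If $w=0$ there are none, since $M=\{p_\nu\}$.

Let $w\ge2$, and recall that $w=n\ge3$ if $m=1$. The roots of a general $f\in\A$ have affine symmetry group exactly $\mu_m$, and such $f$ fall into $\cc$ classes under affine maps of the line. By Lemma~\ref{L1}$(a)$ this gives $\cc$ orbits.

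Let $w=1$. By Lemma~\ref{L1}$(b)$, the points of $M$ with $\pi(p)\ne y^n$ lie in a single $B$-orbit, which has $T_p=\mu_m$. Suppose that $\pi(p)=y^n$. Since $\Pi$ is finite, $h_ap$ has a limit $p_\lambda\in M$ as $a\to0$. The set of points of the smooth surface $M$ with this limit is irreducible, by the Bia{\l}ynicki-Birula theorem, and it lies in the curve $\pi=y^n$. It contains $\{\Psi_{ty^{m-1}}p_\lambda:t\in\C\}$. This orbit is closed, being an orbit of a unipotent group on an affine variety, and it is a curve because $\lambda$ is not an $m$-core. So the two sets coincide and $p\in Bp_\lambda$. Hence there is exactly one orbit of this type.
\end{proof}

Translations shift the traces of $X$ and $Y$. So each $A$-orbit contains a unique $\SL_2$-orbit of traceless pairs $p$, and for these $A_p$ is a closed subgroup of $\SL_2$. The edges at the vertex $Ap$ are the orbits of $A_p$ on $\PP^1=\SL_2/U_0$. Their groups are the corresponding stabilizers. We first treat the orbits of the points $p_\lambda$ (cf.\ \cite{BG}).

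\begin{lemma}\label{L4}
The group $S_\lambda=A_{p_\lambda}$ is $T$, $\tT$ or $\SL_2$, according to the three cases in {\rm(I)}. If $\lambda=\lambda^t$, then $J\in S_\lambda$ has label $[\sqrt{-1},\core_2\lambda]$.
\end{lemma}

\begin{proof}
A closed subgroup containing $T$ is $T$, $\tT$, a Borel subgroup or $\SL_2$. A Borel subgroup cannot be a stabilizer on an affine variety. We have $J\in S_\lambda$ exactly when $\lambda=\lambda^t$. By Lemma~\ref{L3}, we have $U_0\subset S_\lambda$ exactly when $\lambda$ is a $2$-core. This proves the first claim.

The words in $X,Y$ applied to $v$ span $\C^n$, since $[X,Y]=-I$ on the quotient by their span. Modulo shorter words applied to $v$, the letters can be reordered. So the zero weight space of $T$ has a basis $(XY+YX)^jv$, $0\le j<d$. The matrix $\rho_{p_\lambda}(J)$ fixes $v$, anticommutes with $XY+YX$, and interchanges the other weight spaces in pairs. Hence $d\equiv n \bmod 2$, and the trace of $\rho_{p_\lambda}(J^{\pm1})$ is $0$ for even $n$ and $1$ for odd $n$. Let $\delta_k=\core_2\lambda$. As $\chi_{\delta_k}$ is the character of $\bigoplus_{j<k}\operatorname{Sym}^j\C^2$ and $|\delta_k|\equiv n\bmod2$, this trace equals $\chi_{\delta_k}(\pm\sqrt{-1})$. The trace of $\rho_{p_\lambda}(J^2)$ is $\chi_\lambda(-1)=\chi_{\delta_k}(-1)$. So the core of $\rho_{p_\lambda}|_{\langle J\rangle}$ is $\delta_k$.
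\end{proof}

For finite non-abelian stabilizers we pass to the sphere. This idea comes from Bryan and Gyenge \cite{BrG}, who used $T^*\PP^1$ to compute the Euler characteristics of the fixed loci in Hilbert schemes of the plane.

\begin{lemma}\label{L5}
The $A$-orbits with finite non-abelian stabilizer are in bijection with the blocks of kind {\rm(III)}, so that each stabilizer is isomorphic, with its labels, to the corresponding block.
\end{lemma}

\begin{proof}
Every finite subgroup of $\SL_2$ is conjugate into $\SU(2)$. Let $K\subset\SU(2)$ be finite and non-abelian. It contains $-1$ and is irreducible, so its centralizer is $\pm1$ and its invariant Hermitian form is unique up to scale. It follows that its normalizer is finite, that it has only countably many finite overgroups, and that all of them lie in $\SU(2)$.

To a constellation $c$ we attach the representation
\[
V_c=\bigoplus_{j<k}\operatorname{Sym}^j\C^2\ \oplus\ \bigoplus_z\bigoplus_{(i,j)\in\alpha_z}\big(z^{\otimes(k+2j-2i)}\oplus z^{\otimes(k+2j-2i+1)}\big)
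\]
of $K_c$, of dimension $|c|$. By \eqref{quot}, an element $g\ne1$ acting on $z$ by $\zeta$ has trace $\chi_{\langle\alpha_z|k|\alpha_{z^\perp}\rangle}(\zeta)$ on $V_c$. So the labels in (III) are the ones defined by $V_c$.

Fix an $n$-dimensional representation $V$ of $K$ and put $w=w(K,V)$. Let $\mathcal S(K,V)$ be the set of $K$-invariant constellations with $V_c|_K\cong V$. We claim that $\CC_n(K,V)$ and $\mathcal S(K,V)$ have the same number of elements with stabilizer exactly $K$, and that this number is $0$, $1$ or $\cc$. Since the normalizer of $K$ is finite, this implies the lemma.

For $z\in\PP^1$, the action on the line $z$ identifies the stabilizer $K_z$ with some $\mu_{2a_z}$. Let $\kappa_z$ be the core of $V|_{K_z}$. Its $2$-core $\delta_k$ does not depend on $z$, and $\kappa_{z^\perp}=\kappa_z^t$. By \eqref{quot2} we have $\kappa_z=\langle\nu_z|k|\nu_{z^\perp}\rangle$ for some $a_z$-cores $\nu_z$. These form a $K$-invariant constellation $c_0$. The set $K\setminus\{\pm1\}$ is the disjoint union of the sets $K_z\setminus\{\pm1\}$ over the pairs $\{z,z^\perp\}$. So \eqref{wt} and \eqref{wtc} give
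\begin{equation}\label{c0}
|K|\,w=(n-|\delta_k|)-\sum_{\{z,z^\perp\}}(|\kappa_z|-|\delta_k|)=n-|c_0| .
\end{equation}
By \eqref{quot2}, a $K$-invariant constellation of size $n$ lies in $\mathcal S(K,V)$ if and only if it has the same $k$ and satisfies $\core_{a_z}\alpha_z=\nu_z$ for all $z$. Hence $\mathcal S(K,V)$ is empty if $w<0$, as is $\CC_n(K,V)$, and it equals $\{c_0\}$ if $w=0$.

Suppose that $w>0$. For all but countably many $z$, the stabilizer of $z$ in every finite overgroup of $K$ is $\pm1$. For such $z$, add to $c_0$ the one-row partition $(w)$ at each of the $|K|/2$ points of $Kz$. The result $c$ lies in $\mathcal S(K,V)$ by \eqref{c0}. The group $K_c$ is finite and must preserve $Kz$, so $K_c=K$. This gives $\cc$ constellations.

On the other side, let $K'\supsetneq K$ be finite and let $V'$ extend $V$. The partitions of $c_0$ are cores of those of the constellation $c_0'$ attached to $(K',V')$. So $|c_0|\le|c_0'|$, and \eqref{c0} gives $w(K',V')<w$. An infinite closed overgroup of $K$ is either $\SL_2$ or a conjugate of $\tT$, and in the second case it contains such a $K'$. By Lemma~\ref{L4}, $\SL_2$ fixes at most one point. So the points of $\CC_n(K,V)$ with stabilizer larger than $K$ lie in countably many proper closed subsets, and $\cc$ points remain.

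Finally, let $w=0$, so that each of the two sets has one element. In either set, this element has stabilizer larger than $K$ if and only if it is fixed by a finite $K'\supsetneq K$ or by all of $\SU(2)$. In either set, the first happens exactly when $V$ has an extension $(K',V')$ with $w(K',V')\ge0$. The second happens exactly when $V\cong\bigoplus_{j<k}\operatorname{Sym}^j\C^2$ for some $k$. The claim follows.
\end{proof}

\medskip

We come to the step that allows us to ignore the incidences in $\bG_n$.

\begin{proposition}\label{P2}
Adjoin to $G_n$ at most $\cc$ generators $t$, each subject to one relation $tgt^{-1}=g'$, where $g,g'\in G_n$ have the same mobile label. The resulting group is isomorphic to $G_n$.
\end{proposition}

\begin{proof}
Fix a mobile type $(m,\nu)$. The finite surjection $\Pi:M\to\A\times\A$ has a normal target, and its fibre over $(y^n,y^n)$ contains at least three points $p_\lambda$. So its degree is at least three. Hence there is a dense open set $W\subseteq\A\times\A$ such that, for $(f_1,f_2)\in W$ and $F=\Pi^{-1}(f_1,f_2)\subset M$, the following hold:
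\begin{itemize}
\item[(i)] $f_1$ and $f_2$ are regular, and the roots of $f_1$ have affine symmetry group $\mu_m$;
\item[(ii)] $|F|\ge3$, and $\tr XY$ vanishes nowhere on $F$;
\item[(iii)] if $m\le2$, the roots $b$ of $f_1$ are not affinely equivalent to those of $f_2$, and their variance $\sum b^2-\frac1n(\sum b)^2$ is nonzero.
\end{itemize}
For (ii), note that $\tr XY$ is not constant on $M$, because $\Psi_{y^{m-1}}$ adds $\tr Y^m$ to it. For (iii), recall that $w\ge3$ if $m=1$, and $w\ge2$ if $m=2$.

Let $p\in F$. A nonzero linear polynomial cannot vanish at all the $mw\ge2$ nonzero roots of $f_1$, so $N\cap U_p=1$ by the proof of Lemma~\ref{L1}. With (i) this gives $U_p=\mu_m$. It follows that the $\mu_m$-fixed points of $Up$ form one orbit of the centralizer of $\mu_m$ in $U$. This centralizer is $U$, $U_0$ or $T$ for $m=1$, $m=2$ or $m\ge3$. Its dimension is $4$, $2$ or $1$ respectively, which is less than $2w$. Therefore no $U$-orbit meets $M$ in a dense set.

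We claim that there is $p'\in F$ such that $Up$ differs from $Up'$, $UJp$ and $UJp'$. Suppose first that $m\le2$. Then $Up$ does not meet $JF$, by (iii). By (i), a point of $Up\cap F$ has the form $(X+tY+e,\,Y)$. Its first matrix has the same spectrum as $X$. Comparing variances gives a quadratic equation for $t$ with nonzero leading coefficient, and comparing traces then determines $e$. So $|Up\cap F|\le2$, and $p'$ exists.

Now suppose that $m\ge3$, so that the $\mu_m$-fixed points of $Up$ form the orbit $Tp$. By (i), a $T$-orbit meets $F$ at most once. So $p'\in Tp$ only for $p'=p$, and $Jp'\in Tp$ for at most one $p'\in F$. Also $Jp\notin Tp$, since $\tr XY$ is $T$-invariant and changes sign under $J$. As $|F|\ge3$, the claim is proved.

By Lemma~\ref{L1}$(b)$ we have $p'\in N^{(m)}p$ and $Jp'\in N^{(m)}Jp$. We thus obtain a closed path
\begin{equation}\label{cyc}
Bp\ \overset{Up}{\text{------}}\ Ap\ \overset{UJp}{\text{------}}\ BJp\ \overset{UJp'}{\text{------}}\ Ap'\ \overset{Up'}{\text{------}}\ Bp
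\end{equation}
in $\bG_n$ which uses the edge $Up$ once. Let $h$ generate $\mu_m$. Along the last three edges, the pair $(p,h)$ is carried successively to $(Jp,h^{-1})$, $(Jp',h^{-1})$, $(p',h)$ and $(p,h)$, because $N^{(m)}$ commutes with $h$. So the images of $h\in U_p$ in $A_p$ and in $B_p$ are conjugate in the fundamental group of any connected subgraph containing those three edges.

We now choose $\cc$ paths \eqref{cyc} for each mobile type, no two of them sharing an edge. This can be done by transfinite induction, taking one path of each type at each step. Indeed, at any step fewer than $\cc$ edges have been used. Each of them meets $M$ and $JM$ in non-dense sets, so it excludes only a non-dense set of pairs $(f_1,f_2)$. Fewer than $\cc$ proper closed subsets cannot cover $W$.

Delete the edge $Up$ of each chosen path. The graph remains connected. Let $G'$ be its fundamental group. Then $G_n$ is obtained from $G'$ by adjoining one stable letter for each deleted edge. Each letter conjugates two elements that are already conjugate in $G'$. After multiplying the letter by an element of $G'$, its relation says that it commutes with the edge group. In particular $G'$ is a retract of $G_n$, so elements of $G'$ that are conjugate in $G_n$ are conjugate in $G'$.

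For each pair $\theta=\{(m,\nu),(m,\nu^t)\}$ of mobile types, fix a cyclic group $C_\theta\subset G'$ generated by an element of that type. By Proposition~\ref{P1}, after conjugating the letters by elements of $G'$ we get
\begin{equation}\label{abs}
G_n=\big\langle\,G',\ t_{\theta,j}\ \big|\ [t_{\theta,j},C_\theta]=1\,\big\rangle ,
\end{equation}
with $\cc$ indices $j$ for each $\theta$.

Finally, consider a new generator $t$ with $tgt^{-1}=g'$. By Proposition~\ref{P1}, $g=\sigma h\sigma^{-1}$ and $g'=\sigma'h\sigma'^{-1}$ for some $\sigma,\sigma'\in G_n$ and a generator $h$ of some $C_\theta$. The relation says that $\sigma'^{-1}t\sigma$ commutes with $C_\theta$. So the enlarged group again has the presentation \eqref{abs}, since $\cc+\cc=\cc$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Contracting a forest in a graph of groups, and replacing each of its trees by the corresponding tree product, does not change the fundamental group \cite{Se}.

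We first contract the edges with infinite groups. If $A_p$ is infinite, there are two possibilities. If $A_p$ contains a torus, the vertex is some $Ap_\lambda$. By Lemma~\ref{L4}, its edges with infinite groups are $Up_\lambda$ and $Up_{\lambda^t}$, which coincide if $\lambda=\lambda^t$. If $A_p$ contains no torus, its identity component is a one-dimensional unipotent group. Then $A_p$ has two orbits on $\PP^1$: a fixed point, and an open orbit with finite stabilizer. So exactly one edge at $Ap$ has an infinite group, and that group is all of $A_p$. By Lemma~\ref{L3}, the edges with infinite groups therefore form a forest. Contracting it produces the blocks $P_\lambda$, and absorbs the vertices of the second sort without changing any group.

By Lemmas~\ref{L3}--\ref{L5}, the vertex groups are now the blocks, with their labels, together with some finite cyclic groups $A_p$. The edge groups are finite subgroups of $U$, and hence cyclic. A generator of one of these cyclic vertex or edge groups cannot have a type of weight zero, since in that case $M=\{p_\nu\}$ is fixed by $T$.

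The only other type that is not mobile is $(2,\delta_k)$ with $n=|\delta_k|+2$. Here $M$ is an irreducible affine surface, stable under $\SL_2$. It contains the orbit $\SL_2/T$ of $p_\lambda$, where $\lambda=\langle(1)|k|\varnothing\rangle$. Any other orbit in $M$ would have smaller dimension, and so would be a fixed point. Lemma~\ref{L4} excludes this. Thus $M=\SL_2/T$ consists of three $U_0$-orbits: those of $p_\lambda$ and $p_{\lambda^t}$, and an open one. The open orbit contains points with $\pi(p)$ regular. So this type gives no cyclic vertex and exactly one edge, which joins $P_\lambda$ to $L_{2,\delta_k}$ along $\mu_2$. Call it the exceptional edge. All other edge groups, and all cyclic vertex groups, are generated by elements with mobile labels.

For each ordered pair of elements of vertex groups with the same mobile label, add $\cc$ new edges with cyclic group that join these two elements. By Proposition~\ref{P2}, the fundamental group is still isomorphic to $G_n$. Every label occurs in some $P_\lambda$. So for each cyclic vertex we can pick one new edge joining a generator of its group to an element of some $P_\lambda$. These edges form a forest. Contracting it removes the cyclic vertices and leaves the blocks unchanged.

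Orient the remaining old edges and choose generators of their groups. Each edge other than the exceptional one now joins an ordered pair $(g,g')$ as in (1), and each such pair is joined by exactly $\cc$ edges. Take a maximal tree consisting of the exceptional edge, if there is one, and of edges with trivial group. The standard presentation of the fundamental group is then the one in the theorem.
\end{proof}

Call a group \emph{unsplittable} if it fixes a vertex whenever it acts on a tree, without inversions and with finite edge stabilizers.

\begin{corollary}\label{C2}
The blocks form a system of representatives for the conjugacy classes of maximal unsplittable subgroups of $G_n$.
\end{corollary}

\begin{proof}
In such an action, a torsion-free abelian non-cyclic group has trivial edge stabilizers. Being freely indecomposable and different from $\Z$, it fixes a unique vertex, and its normalizer fixes that vertex too. So $L_{m,\nu}$, $B_\lambda$ and $\tT$ are unsplittable. The group $P_\lambda$ is generated by two unsplittable subgroups containing $T$, which fixes at most one vertex. So $P_\lambda$ is unsplittable, and so are the finite groups $K_c$. In the Bass-Serre tree given by Theorem~\ref{T1}, the edge groups are finite cyclic and the blocks are not cyclic. Hence each block fixes exactly one vertex, and the corollary follows.
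\end{proof}

\medskip

We turn to homology. The standard facts used below can be found in \cite{Br}.

\begin{proof}[Proof of Theorem~\ref{T2}]
We work with the graph of groups obtained at the end of the proof of Theorem~\ref{T1}.

For $j>0$, the element $h_2$ acts diagonalizably on $H_j(N_\lambda)=\Lambda^j_\Q N_\lambda$, and its eigenvalues are integers greater than one. So $h_2-1$ is invertible there, and $H_*(T,H_j(N_\lambda))=0$. Thus $T\to B_\lambda$ is a homology isomorphism (cf.\ \cite{Al}). The same holds for $T\to U_0$. By the Mayer-Vietoris sequence, $H_*(P_\lambda)=H_*(S_\lambda)$.

Let $\mu_\infty$ be the torsion subgroup of $T$. The groups $T$, $\tT$ and $L_{m,\nu}$ are semidirect products of a $\Q$-vector space with the locally finite groups $\mu_\infty$, $\langle\mu_\infty,J\rangle$ and $\mu_m$ respectively. So for every block $Q$ other than a staircase block $P_{\delta_k}$, and $i\ge1$,
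\[
H_i(Q)=H_i(Q')\oplus(\text{a $\Q$-vector space}),
\]
where $Q'$ is one of these three locally finite groups or $K_c$. The vector spaces have total dimension $\cc$, because of the blocks $L_{1,\varnothing}=N$. We contract the exceptional edge, which only adds a $\Q$-vector space to the homology of its block $P_\lambda$.

A finite group $K\subset\SU(2)$ acts freely on $S^3$. So $H_i(K)$ is zero for even $i>0$, is $K^{\rm ab}$ for $i\equiv1$, and is $\Z/|K|$ for $i\equiv3\bmod4$. Inclusions induce the natural maps when $i\equiv1$, and injections when $i\equiv3$. It follows that $H_i(Q')$ is generated by the homology of the cyclic subgroups of $Q'$, with one exception. If $i\equiv3$ and $Q'=K_c$ has a quaternionic Sylow $2$-subgroup, then its exponent is $|K_c|/2$, and the cyclic subgroups generate a subgroup of index two in $H_i(K_c)$. Let $q$ be the number of such blocks.

Next, map each block to $\SL_2$ as follows. On $K_c$ use the inclusion, and on $L_{m,\nu}$ the projection to $\mu_m$. On $P_\lambda$ use the retraction to $S_\lambda$ that kills all monomials of $N_\lambda$ except $y$. An element with label $[\zeta,\nu]$ goes to a conjugate of $h_\zeta$, so these maps extend to a homomorphism $G_n\to\SL_2$. If $n=|\delta_k|$, it is a retraction onto $S_{\delta_k}$. Hence $H_i(G_n)=\Sigma_i\oplus\widetilde H_i$, where $\widetilde H_i=H_i(G_n,P_{\delta_k})$ if $n=|\delta_k|$, and $\widetilde H_i=H_i(G_n)$ if $n$ is not triangular. In both cases there is an exact sequence
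\[
\bigoplus_eH_i(C_e)\xrightarrow{\ d_i\ }\bigoplus_QH_i(Q)\to\widetilde H_i\to\ker d_{i-1}\to0 ,
\]
where $C_e$ runs over the edge groups and $Q$ over the vertex groups other than $P_{\delta_k}$.

Let $i$ be even. Then $d_i=0$ and $\bigoplus H_i(Q)=\Q^{(\cc)}$ is divisible, so $\widetilde H_i\cong\Q^{(\cc)}\oplus\ker d_{i-1}$. The orders $m$ of the mobile labels are $1,\dots,n$ for $n\ge4$, and $1,3$ for $n=3$. The edges with $g=g'$ contribute a direct summand $\bigoplus_m(\Z/m)^{(\cc)}=E_i$ of $\ker d_{i-1}$. By Pr\"ufer's theorem, its complement is a sum of at most $\cc$ cyclic groups whose orders are prime powers dividing some $m$. So $\ker d_{i-1}\cong E_i$.

Let $i$ be odd. Then $\ker d_{i-1}$ is $\Z^{(\cc)}$ for $i=1$, and zero otherwise. The image of $d_i$ has finite exponent and lies in $R=\bigoplus H_i(Q')$. It remains to compute $R/\operatorname{im}d_i$. Let $D\subseteq R$ be the sum of the images of $H_i(\mu_\infty)=\Q/\Z$ in the blocks of kind (I). Then $D$ is $(\Q/\Z)^{r(n)}$ for $i\equiv1$, and $(\Q/\Z)^{r(n)+r'(n)}$ for $i\equiv3$. The group $D\cap\operatorname{im}d_i$ is finite. So the image of $D$ in $R/\operatorname{im}d_i$ is isomorphic to $D$, and being divisible it is a direct summand.

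The maximal cyclic subgroups of $K_c$, and the cyclic subgroups of $\tT$ not contained in $T$, are stabilizers of points of $\PP^1$. They are therefore non-exceptional finite edge groups of $\bG_n$, and have mobile generators. Every element with a mobile label is joined by an edge to an element of $T$ in some $P_\lambda$. Hence $D+\operatorname{im}d_i$ is the subgroup of $R$ generated by the homology of all cyclic subgroups of all the $Q'$. The quotient of $R$ by it is zero for $i\equiv1$, and $(\Z/2)^{(q)}$ for $i\equiv3$.

Finally we find $q$. It counts the classes of constellations of size $n$ whose group of rotations is finite and contains a Klein four-group. The orbits of a four-group on the sphere are antipodal pairs and quadruples, so $n=|\delta_k|+4j$ for some $j$. If $j\le1$, the constellation is supported on an antipodal pair and its symmetry group is infinite. If $j\ge2$, we get $\cc$ classes by placing $(1)$ on a general quadruple and $(j-2)$ on one of the pairs. The least triangular numbers in the four classes modulo $4$ are $0,1,6,3$. So $q=\cc$ if $n\ge8$ and $n\ne10$, and $q=0$ otherwise.
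\end{proof}

\medskip

Let us see what these results give for small $n$. We write $L_m$ for $N\rtimes\mu_m$. The presentations of $G_1$ and $G_2$ found in \cite{BEE1} take the form
\[
G_1\cong P_{(1)},\qquad G_2\cong P_{(2)}*_{\mu_2}L_2 .
\]
The computation above then gives $H_i(G_1)\cong H_i(\SL_2(\C))$, as noted in \cite{BEE1}, and $H_i(G_2)\cong H_i(\C^*)\oplus\Q^{(\cc)}$ for $i\ge1$.

For $n=3$ the mobile types are $(1,\varnothing)$ and $(3,\varnothing)$, and relation (2) is present. Let $F_\cc$ be the free group of rank $\cc$, and $N^{*\cc}$ the free product of $\cc$ copies of $N$. The two generators of $\mu_3$ are conjugate in $P_{(2,1)}$. So the change of generators used in Proposition~\ref{P2} turns Theorem~\ref{T1} into
\[
G_3\cong\Big(L_2*_{\mu_2}P_{(3)}*_{\mu_3}P_{(2,1)}*_{\mu_3}L_3*_{\mu_3}(\mu_3\times F_\cc)\Big)*F_\cc*N^{*\cc}.
\]

For $n=4$ the blocks are $P_{(4)}$, $P_{(3,1)}$, $P_{(2,2)}$, one copy each of $L_3$ and $L_4$, and $\cc$ copies each of $L_1$ and $L_2$. The first block of kind (III) appears for $n=6$. It has order $12$ and comes from an equilateral triangle on a great circle. The binary tetrahedral, octahedral and icosahedral groups first appear as blocks for $n=8$, $12$ and $24$.

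\begin{proof}[Proof of Corollary~\ref{C1}]
Since $\C^*\cong\Q/\Z\oplus\Q^{(\cc)}$ and $r(n)\ge1$, the formula follows from Theorem~\ref{T2}. We have $G_1^{\rm ab}=0$, the group $G_2^{\rm ab}$ is nonzero and divisible, and $G_n^{\rm ab}$ is not divisible for $n\ge3$. For $n\ge3$ the torsion subgroup determines $r(n)$, so it suffices to show that $r$ is strictly increasing. We have $r(3)=1$, $r(4)=2$ and $r(5)=3$. In general, $r(n)$ counts the partitions with $\lambda>\lambda^t$ in lexicographic order. Adding a box to the first row maps those of size $n$ injectively to those of size $n+1$. The image misses $(j,j)$ and $(j,j,1)$ for $j\ge3$, so $r(n+1)>r(n)$ for $n\ge5$.
\end{proof}

We close with three problems that our results leave open.

\medskip

1. The generators $t$ in Theorem~\ref{T1} are obtained by transfinite induction. Can they be chosen in finitely many algebraic families of automorphisms of $D_n$?

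2. The transitivity theorem of \cite{CEET} applies to the quantizations of the Kleinian singularities of type $A$. Is there a version of Theorem~\ref{T1} for the domains Morita equivalent to these algebras, with multipartitions in place of partitions?

3. We have proved nothing about Conjecture~1 of \cite{BEE1}, which says that every homomorphism $D_n\to D_m$ is an isomorphism. Kanel-Belov and Fedorov \cite{KF} have recently shown that it follows from the two-dimensional Jacobian conjecture, and have given a conditional proof of the converse.

\end{document}
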